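\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\RMMS}{\mathrm{RMMS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}

\title{Epistemic EFX with Asymptotically Optimal Maximin Guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allocations of indivisible goods that are \emph{epistemic envy-free up to any
item} (EEFX) always exist. For additive valuations they can also give every agent
two thirds of her \emph{maximin share} (MMS), and it has been open how much more
is possible. We show that the answer tends to one as the number of agents grows.
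For every $\eps>0$ and all sufficiently large $n$, every additive instance with
$n$ agents has a complete, Pareto-optimal allocation that is exactly EEFX, gives
every agent a $1-\eps$ fraction of her MMS, and gives every agent her full
$1$-out-of-$\lceil(1+\eps)n\rceil$ maximin share. The error $\eps$ cannot be
removed, even if EEFX is dropped. The result follows from a stronger one: both
maximin guarantees are compatible with the full residual maximin share.
\end{abstract}

\section{Introduction}

Two criteria dominate the study of fair division with indivisible goods.
\emph{Envy-freeness up to any item} (EFX)~\cite{CKMPSW} compares an agent's bundle
with the bundles of the others. The \emph{maximin share} (MMS)~\cite{Budish}
compares it with what she could secure by dividing the goods and choosing last.
Neither is known to be always achievable. EFX allocations may fail to exist for
submodular valuations~\cite{noEFX}, and for additive valuations their existence is
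known only for up to four agents~\cite{CGM,four}. MMS allocations may fail to exist
even for additive valuations~\cite{KPW}.

Building on epistemic envy-freeness~\cite{ABCGL}, Caragiannis, Garg, Rathi, Sharma,
and Varricchio~\cite{CGRSV} introduced \emph{epistemic EFX} (EEFX). It requires that
each agent can rearrange the goods she did not receive so that EFX holds from her
point of view. They showed that an algorithm of Barman and
Krishnamurthy~\cite{BK} returns an allocation that is both EEFX and $2/3$-MMS. Their
first open question is whether EEFX is compatible with a better maximin guarantee.

Each side of this question has since advanced separately. Akrami and
Rathi~\cite{AR} extended the existence of EEFX to monotone valuations. Akrami,
Feige, Mahara, Mehlhorn, and Rathi~\cite{AFMMR} developed the \emph{residual maximin
share} (RMMS). This share can be given to all agents at once, and for additive
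valuations it implies EEFX. They used it to combine EEFX with envy-freeness up to
one item (EF1). For MMS alone, a factor of $7/9$ is achievable for every number $n$
of agents~\cite{HZ}. Recently, Feige and Grinberg~\cite{FG} and Lin, Liu, Tao, Wu,
and Zhang~\cite{LLTWZ} proved that the best factor tends to one with $n$.

These advances do not combine in a direct way. The residual share can be a constant
factor below the MMS, and no approximation of the MMS implies EEFX
(Section~\ref{sec:relations}). Three agents can have EEFX together with
$9/10$-MMS~\cite{BF}, and approximate epistemic versions of the groupwise maximin
share have been studied for large $n$~\cite{EGMMS}. To our knowledge, however, the
best factor known to be compatible with exact EEFX has remained $2/3+O(1/n)$.

\subsection{Our Contribution}

We determine the limit of the best factor. Write $\MMS_i^d$ for agent $i$'s maximin
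share with $d$ bundles, and $\MMS_i=\MMS_i^n$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $n_0$ such that every instance with $n\ge n_0$ agents
and additive valuations has an allocation $X$ with
\[
 v_i(X_i)\ \ge\ \max\Bigl\{\RMMS_i,\ (1-\eps)\MMS_i,\
 \MMS_i^{\lceil(1+\eps)n\rceil}\Bigr\}\qquad\text{for every agent } i.
\]
\end{theorem}

\begin{corollary}\label{cor:main}
For $n\ge n_0$, every additive instance has a Pareto-optimal allocation that is
EEFX, $(1-\eps)$-MMS, and $1$-out-of-$\lceil(1+\eps)n\rceil$ MMS.
\end{corollary}

The bound $n_0$ depends only on $\eps$. Nothing is assumed about the number of goods
or their values. Some loss is unavoidable: for infinitely many $n$, no factor better
than $1-\Omega(1/\log n)$ can be guaranteed even without EEFX~\cite{FGlower}. So, in
the limit, exact EEFX costs nothing in terms of the maximin share.

The result is existential and concerns large $n$. Our proof gives no explicit $n_0$
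and no polynomial-time algorithm, and it does not settle the existence of EFX. It
uses the following theorem once, on a subinstance with $o(n)$ agents.

\begin{theorem}[\cite{FG,LLTWZ}]\label{thm:box}
For every $\rho<1$ there is $n_\rho$ such that every additive instance with at
least $n_\rho$ agents has a $\rho$-MMS allocation.
\end{theorem}

The difficulty is that two kinds of agents must share the goods. An agent whose
target is her RMMS tolerates no loss, but she can redivide the remaining goods after
bundles that she rejects have been removed. The other agents tolerate a small loss,
but they cannot always redivide. We show that it suffices to find a family of
bundles whose obstruction to a matching contains few agents of the second kind. In a
counterexample, the goods must then be counted exactly at a bounded number of ranks,
while there is slack at all other ranks. We meet the exact counts by a lattice
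argument. It leaves a small core, to which Theorem~\ref{thm:box} applies, and a
linear stock of interchangeable bundles, which removes the obstruction.

We rely on the reduction to ordered instances~\cite{BL,BK} and on the lone-divider
method with envy-free matchings~\cite{AS,AFMMR}. The lattice argument is in the
spirit of zero-sum exchanges in integer programming~\cite{EW}. The Steinitz lemma,
which underlies such exchanges, is also used in~\cite{EGMMS}.

Section~\ref{sec:relations} derives Corollary~\ref{cor:main}.
Section~\ref{sec:tools} gives two sufficient conditions for meeting all targets, and
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{Definitions and Notation}

An instance has agents $[n]=\{1,\dots,n\}$, where $n\ge2$, and goods $[m]$. Agent $i$
has a nonnegative additive valuation $v_i$. An \emph{allocation}
$X=(X_1,\dots,X_n)$ is a partition of all goods. It is \emph{Pareto-optimal} if no
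other allocation is at least as good for every agent and better for some agent.

\subsection{Notions of Fairness}

\begin{definition}[EEFX \cite{CGRSV}]
A \emph{certificate} of agent $i$ for a bundle $B$ is a partition of
$[m]\setminus B$ into $n-1$ bundles $Y$ such that $v_i(B)\ge v_i(Y\setminus\{g\})$
whenever $g\in Y$ and $v_i(g)>0$. An allocation is \emph{EEFX} if every agent has a
certificate for her bundle.
\end{definition}

\begin{definition}[Maximin shares]
$\MMS_i^d$ is the largest $t$ such that the goods can be partitioned into $d$
bundles, each worth at least $t$ to agent $i$. An allocation is \emph{$\rho$-MMS} if
every agent $i$ gets at least $\rho\,\MMS_i$. It is \emph{$1$-out-of-$d$ MMS} if
every agent $i$ gets at least $\MMS_i^d$.
\end{definition}

\begin{definition}[Residual maximin share \cite{AFMMR}]
$\RMMS_i$ is the largest $t$ with the following property. For every $0\le k<n$,
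after removing any $k$ disjoint bundles that are each worth less than $t$ to agent
$i$, the remaining goods can be partitioned into $n-k$ bundles that are each worth
at least $t$ to her.
\end{definition}

\subsection{Normalization and Ordering}

In the rest of the paper, $\eps=1/D$ for a fixed integer $D\ge4$, and
$d=\lceil(1+3\eps)n\rceil$. Since $D$ is arbitrary, it suffices to prove
Theorem~\ref{thm:main} for the targets
\[
 \tau_i=\max\{\RMMS_i,\ (1-3\eps)\MMS_i,\ \MMS_i^d\}.
\]
We give each agent a valuation $w_i$ and a fixed partition of the goods. The bundles
of this partition are her \emph{parts}.
\begin{itemize}
\item If $\tau_i=\RMMS_i$, the agent is \emph{residual}. We set $w_i=v_i$, and she
\emph{accepts} $B$ if $w_i(B)\ge\tau_i$. Her parts are $n$ accepted bundles.
\item Otherwise, if $\tau_i=(1-3\eps)\MMS_i$, she is \emph{cardinal}. Her parts form
a maximin partition into $n$ bundles. We set $w_i(g)=v_i(g)/v_i(P)$ for $g$ in part
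$P$, and she accepts $B$ if $w_i(B)\ge1-3\eps$.
\item Otherwise she is \emph{ordinal}. Her parts form a maximin partition into $d$
bundles. We define $w_i$ in the same way, and she accepts $B$ if $w_i(B)\ge1$.
\end{itemize}
In each case an accepted bundle has $v_i$-value at least $\tau_i$. For a
non-residual agent, every part has $w_i$-value exactly $1$, so every good has
$w_i$-value at most $1$. From Section~\ref{sec:tools} on, values refer to $w_i$. The
instance is \emph{solvable} if the agents can be given disjoint bundles that they
accept. Any goods left over can then be assigned arbitrarily.

We may assume that $w_i(1)\ge w_i(2)\ge\dots\ge w_i(m)$ for all $i$~\cite{BL}.
Indeed, rename the goods separately for each agent and solve the resulting ordered
instance. Then, for $r=1,2,\dots$, let the holder of good $r$ pick her favorite
remaining original good. That good is among her best $r$, so she loses nothing. We
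therefore identify goods with ranks. We append zero-valued goods whenever we need
$m$ to be larger.

\section{Relations between the Shares and EEFX}\label{sec:relations}

The next implication is due to Akrami et al.~\cite{AFMMR}. We include a short proof
for the definition of EEFX used here.

\begin{lemma}[$\RMMS\Rightarrow$ EEFX]\label{lem:rmms}
If $v_i(B)\ge\RMMS_i$, then agent $i$ has a certificate for $B$.
\end{lemma}
\begin{proof}
Suppose that $B$ has no certificate, and let $t=v_i(B)$. Call a set a \emph{bin} if
deleting any positively valued good from it leaves value at most $t$. To \emph{scan}
a set, go through its goods from most to least valuable, and close the current
bundle as soon as its value exceeds $t$. Closed bundles are bins, and so is the
unfinished one. In particular, a set of value at most $kt$, where $k\ge1$, splits
into $k$ bins.

Remove $k<n$ disjoint bundles, each of value at most $t$, and let $R$ be their
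union. Scan $[m]\setminus(B\cup R)$ until $n-1-k$ bundles are closed. The scan does
not run out of goods, since otherwise its bins and the removed bundles, less their
goods in $B$, would form a certificate. Let $L$ be the set of unscanned goods.

If $v_i(L)\le v_i(B\cap R)$, then $L\cup(R\setminus B)$ has value at most $kt$. For
$k\ge1$ it splits into $k$ bins, and for $k=0$ it is worthless and can join a closed
bundle. Either way we obtain a certificate. Hence $L\cup(B\setminus R)$ has value
greater than $t$. Together with the closed bundles, it partitions $[m]\setminus R$
into $n-k$ bundles of value greater than $t$. The smallest bundle value above $t$
therefore has the property defining $\RMMS_i$, and $\RMMS_i>t$.
\end{proof}

Corollary~\ref{cor:main} follows. Among the allocations that meet the bounds of
Theorem~\ref{thm:main}, take one of maximum total value. It is Pareto-optimal, and
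it is EEFX by Lemma~\ref{lem:rmms}.

Two examples show why neither Theorem~\ref{thm:box} nor the residual share suffices
by itself.

\begin{example}
An agent values each of $nk$ goods at $1$, so her MMS is $k$. A bundle of $k-1$ goods
gives her a $1-1/k$ fraction of it. This bundle has no certificate, because some
other bundle must contain at least $k+1$ goods.
\end{example}

\begin{example}
Let $n\ge3$. An agent values $n$ goods at $6$ and $4n$ goods at $1$, so her MMS is
$10$. Give the large goods weight $4$ and the small goods weight $1$. Every bundle of
value above $9$ has weight at least $8$, and the total weight is $8n$. After nine
small goods are removed, fewer than $n-1$ such bundles can be formed, so her RMMS is
at most $9$. Moreover, lowering her target to any value above $9$ does not let her
form even one extra bundle.
\end{example}

\section{Two Sufficient Conditions for Solvability}\label{sec:tools}

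\subsection{Critical Sets}

Let $\cB$ be a family of disjoint bundles. For a set $S$ of agents, let $N(S)$
consist of the bundles of $\cB$ accepted by some member of $S$. A \emph{matching}
assigns distinct bundles to agents who accept them. By the deficiency form of Hall's
theorem, a maximum matching has size $n-\max_S(|S|-|N(S)|)$. The maximizers are
closed under intersection, because $|N(\cdot)|$ is submodular. We call the smallest
maximizer the \emph{critical set} of $\cB$. If it is nonempty, it satisfies
$|S|>|N(S)|$.

\begin{lemma}\label{lem:critical}
Let $S$ be the critical set of $\cB$.
\begin{enumerate}
\item[(a)] Adding to $\cB$ a new disjoint bundle that some member of $S$ accepts
increases the size of a maximum matching.
\item[(b)] If $S$ has at most $\eps n$ non-residual agents, the instance is solvable.
\end{enumerate}
\end{lemma}
\begin{proof}
Every maximizer contains $S$, so the new bundle lowers the maximum. This proves~(a).

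For (b), maximality gives $|N(T)\setminus N(S)|\ge|T|$ for every set $T$ disjoint
from $S$. We can therefore serve all agents outside $S$ with bundles outside $N(S)$,
while the agents in $S$ wait. We maintain the invariant that every waiting agent
rejects every bundle handed out.

Suppose that $p$ agents wait and that one of them is residual. By the definition of
RMMS, she can partition the remaining goods into $p$ bundles that she accepts. She
is not in the critical set of this family with respect to the waiting agents, since
she accepts all $p$ bundles. Serving the agents outside that set serves her and
preserves the invariant.

Eventually only $p\le\eps n$ non-residual agents wait. Each values the remaining
goods at least $3\eps n\ge2p$: a cardinal agent has lost at most $(1-3\eps)n$ out of
$n$, and an ordinal agent at most $n$ out of $d$. Fill a bag until some waiting agent
accepts it, give it to her, and repeat. Every bag is worth less than $2$ to every
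waiting agent, so all of them are served.
\end{proof}

\subsection{Requests and Surplus}

A \emph{request} is a multiset of ranks, called its \emph{entries}. Its value is the
sum of the values of its entries. A bundle \emph{fulfils} the request if it provides
a distinct good $g\le r$ for each entry $r$. Such a bundle is worth at least as much
as the request to every agent.

\begin{lemma}\label{lem:greedy}
Let $H$ be a set of goods. Process entries in any order, giving each entry $r$ the
largest unused $g\in H$ with $g\le r$. If, for every $r$, at most $|H\cap[r]|$ entries
are at most $r$, then this procedure never fails.
\end{lemma}
\begin{proof}
Suppose that it fails at entry $r$. Let $r'\ge r$ be the largest rank such that all
of $H\cap[r']$ is used. Either $r'=m$ or good $r'+1$ is still available, so all these
goods went to entries at most $r'$. Together with the failing entry, this contradicts
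the hypothesis for $r'$.
\end{proof}

The number of goods can be arbitrarily large compared with $n$. To handle late ranks
without any loss, we \emph{compress} a bundle $B$ of agent $i$ at a rank $f$. Let
$\varphi=w_i(B\setminus[f])/w_i([m]\setminus[f])$, with $0/0=0$. The compressed
request consists of $B\cap[f]$, one \emph{extra entry} $f$, and the entries
$f+\lceil\ell/\varphi\rceil\le m$ for $\ell=1,2,\dots$ (none if $\varphi=0$). It has
$\lfloor\varphi t\rfloor$ entries in $(f,f+t]$. Counting the extra entry, this number
becomes at least $\varphi t$. Summation by parts now shows that the request is worth
at least $w_i(B)$ to agent $i$.

We also use the following form of the Azuma--Hoeffding inequality. Let $f=O(n)$.
Suppose that at most $n$ requests are drawn one after another, each with
$O(n^{1/8})$ entries in $[f]$. Then, with probability $1-o(1)$, the number of entries
in every interval of $[f]$ exceeds the sum of its conditional expectations by at
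most $n^{2/3}$. Indeed, each of the $O(n^2)$ intervals fails with probability
$\exp(-\Omega(n^{1/12}))$.

\begin{lemma}\label{lem:surplus}
Let $\sigma>0$ be a constant and let $k=O(n)$. Suppose that every agent $i$ has a
random accepted bundle that contains each good $g\le k$ with probability at most
$a_i$, and each good $g>k$ with probability at most $a_i'$. If $a_i,a_i'=O(1/n)$ and
$\sum_i a_i,\ \sum_i a_i'\le1-\sigma$, then the instance is solvable for large $n$.
\end{lemma}
\begin{proof}
Let $f=\max\{k,\lceil4n/\sigma\rceil\}$. By Markov's inequality, each random bundle
with probability $1-o(1)$ has no good of rank at most $n^{3/4}$ and has at most
$n^{1/8}$ goods in $[f]$. Condition each bundle on this event. The two sums are then
at most $1-\sigma/2$. Draw the bundles independently and compress them at $f$.

With probability $1-o(1)$, for every $r\le f$, at most $(1-\sigma/4)r$ non-extra
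entries are at most $r$. There are $n\le\sigma f/4$ extra entries. Finally,
$\sum_i\varphi_i$ has expectation at most $1-\sigma/2$, so it is at most $1$ with
probability at least $\sigma/2$. In that case $(f,f+t]$ contains at most $t$ entries
for every $t$. So Lemma~\ref{lem:greedy} applies to some outcome.
\end{proof}

\section{Existence of Allocations that Meet All Targets}\label{sec:proof}

We now prove Theorem~\ref{thm:main}. Suppose that there is a sequence of unsolvable
instances with $n\to\infty$. Asymptotic notation refers to this sequence and is
uniform over agents. Constants may depend on the sequence but not on $n$, and we
pass to subsequences freely.

Two standard facts will be used repeatedly. If a statement holds for every fixed
$\eta>0$ and all large $n$, then it holds for some $\eta=\eta(n)$ tending to $0$. If
measures $\nu_n$ converge weakly to $\nu$, then $\liminf\nu_n(O)\ge\nu(O)$ for open
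sets $O$ and $\limsup\nu_n(F)\le\nu(F)$ for closed sets $F$.

\subsection{The Structure of a Counterexample}

The critical set of the empty family contains every agent. By
Lemma~\ref{lem:critical}(b), more than $\eps n$ agents are non-residual. Only $o(n)$
agents are ordinal. Otherwise, along a subsequence, Lemma~\ref{lem:surplus} would
apply with every agent drawing a uniformly random part.

The \emph{boundaries} of a cardinal agent $i$ are the numbers
\[
 b_{i,\ell}=|\{g:w_i(g)\ge\ell\eps^2\}|,\qquad \ell=D,\dots,D^2.
\]
The largest one, $k_i=b_{i,D}\le Dn$, counts the goods worth at least $\eps$ to her.
Put mass $1/n$ on the vector $(b_{i,\ell}/n)_\ell$ of each cardinal agent. These
measures live on a compact cube, so we may assume that they converge weakly to a
measure $\nu$. Its total mass is at least $\eps$.

\begin{lemma}\label{lem:regular}
There is a constant $x^*\ge1$ such that all but $o(n)$ cardinal agents have
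$k_i=x^*n+o(n)$ and value the goods after rank $x^*n$ at $o(n)$ in total.
\end{lemma}
\begin{proof}
Let $x^*$ be the smallest value of the coordinate $k_i/n$ on the support of $\nu$.
Fix $x>x^*$ and let $k=\lfloor xn\rfloor$. Then $\Omega(n)$ cardinal agents have
$k_i\le k$.

Suppose that, for some $\eta\in(0,1)$ and along a subsequence, at least $\eta n$
cardinal agents value the goods after $k$ at $\eta n$ or more. After decreasing
$\eta$, we can choose disjoint groups $G_1$ and $G_2$ of size
$\lfloor\eta n/2\rfloor$, where $G_1$ consists of agents with $k_i\le k$ and $G_2$ of
agents with this second property. Every agent starts by drawing a uniformly random
part.
\begin{itemize}
\item An agent in $G_1$ deals the goods after $k$ in her part, in rank order, into
$D$ piles by round robin. She drops a uniformly random pile. Each pile is worth at
most $2\eps$, so she accepts what remains. Thus $a_i=1/n$ and $a_i'=(1-\eps)/n$.
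\item An agent in $G_2$ can form at least $\eta n/3$ disjoint accepted bundles from
the goods after $k$. With probability $\xi=\eps\eta/6$, she replaces her part by a
uniformly random one of them. Thus $a_i=(1-\xi)/n$ and $a_i'\le(1+\eps/2)/n$.
\end{itemize}
Both sums in Lemma~\ref{lem:surplus} are $1-\Omega(1)$, a contradiction.

Hence, for every fixed $x>x^*$, all but $o(n)$ cardinal agents value the goods after
$xn$ at $o(n)$. Since goods are worth at most $1$, letting $x$ tend slowly to $x^*$
gives the same statement for $x^*$. It follows that $x^*\ge1$ and that
$k_i\le x^*n+o(n)$ for these agents. By the choice of $x^*$, all but $o(n)$ of them
also have $k_i\ge x^*n-o(n)$.
\end{proof}

Call the agents described in Lemma~\ref{lem:regular} \emph{regular}. By
Lemma~\ref{lem:critical}(b),
\begin{equation}\label{eq:star}
 \text{the critical set of every family of disjoint bundles contains a regular agent.}
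\end{equation}

A number $x>0$ is a \emph{cut point} if $\nu$-almost every vector has a coordinate
equal to $x$. There are finitely many cut points, and $x^*$ is the largest. List them
as $x_1<\dots<x_s=x^*$, and put $x_0=0$. The next lemma says that, between cut
points, many agents have locally almost constant values.

\begin{lemma}\label{lem:flat}
There are ranks $r_0=0$ and $r_j=x_jn-o(n)$ for $j\in[s]$, with $r_s\le k_i$ for all
regular $i$, that have the following property. For every $\Delta>0$ there is
$\theta\in(0,\Delta]$ such that, for large $n$ and every rank $r$ with
$r_{j-1}+\Delta n\le r<r_j$, at least $\theta n$ regular agents have no boundary in
$(r-\theta n,r]$.
\end{lemma}
\begin{proof}
Each vector has finitely many coordinates. So there is $\theta_0>0$ such that, for
every $j$, a set of vectors of positive measure has no coordinate in
$[x_j-\theta_0,x_j)$. For fixed $\eta>0$, having no coordinate in
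$[x_j-\theta_0,x_j-\eta]$ is an open condition. If $\eta\to0$ slowly enough, it
therefore holds for $\Omega(n)$ regular agents. Set $r_j=\lfloor(x_j-\eta)n\rfloor$,
with $\eta\to0$ also slowly enough to ensure $r_s\le k_i$.

If the property fails, there is a subsequence of violating ranks $r$ with
$\theta\to0$ and $r/n\to x\in(x_{j-1},x_j]$. The choice of $r_j$ excludes $x=x_j$. So
$x$ is not a cut point, and a set of vectors of positive measure has no coordinate
in some closed interval centered at $x$. This is again an open condition, so it holds
for $\Omega(n)$ regular agents, a contradiction.
\end{proof}

We call $J_j=(r_{j-1},r_j]$ a \emph{segment}, their union $[r_s]$ the \emph{head}, and
the remaining goods the \emph{tail}. A regular agent values every head good at least
$\eps$, so each of her parts has at most $D$ head goods. She values the tail at
$o(n)$. Call one of her parts \emph{light} if its tail goods are worth less than
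$\eps$ in total. All but $o(n)$ of her parts are light, and she values the head goods
of a light part above $1-\eps$.

\subsection{Serving Almost Everyone from the Head}

We will need to reserve almost all of the tail for a few agents. This is possible
even though the parts of residual agents may rely on the tail.

\begin{lemma}\label{lem:almost}
All but $o(n)$ agents can be given disjoint accepted bundles $A_i$, each consisting
of at most $D$ head goods.
\end{lemma}
\begin{proof}
Fix $\eta>0$. Starting from the empty family, repeat the following step
$\lfloor(1-\eta)n\rfloor$ times. Using~\eqref{eq:star}, choose a regular agent in the
critical set. Draw uniformly one of her light parts that has no good of rank at most
$n^{3/4}$. Treat its head goods as a request, fulfil it by the procedure of
Lemma~\ref{lem:greedy} with $H=[m]$, and add the resulting bundle to the family.

In each step, each rank is requested with conditional probability at most
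$(1+o(1))/n$. So, with probability $1-o(1)$, for every $r>n^{3/4}$ the number of
entries that are at most $r$ stays below $(1-\eta/2)r+n^{2/3}\le r$. The procedure
then never fails. By Lemma~\ref{lem:critical}(a), the final family has a matching of
size $\lfloor(1-\eta)n\rfloor$. Let $\eta\to0$ slowly.
\end{proof}

\subsection{The Core and the Standard Requests}

The \emph{signature} of a bundle or request $B$ is the integer vector
\[
 (1,\ |B\cap J_1|,\ \dots,\ |B\cap J_s|),
\]
with coordinates indexed by $0,\dots,s$ and entries counted with multiplicity.

Let $m_i(c)$ be the number of light parts of a regular agent $i$ that have signature
$c$. Only a bounded number of signatures can occur. Pass to a weak limit of the
distribution of the vectors $(m_i(c)/n)_c$, and choose a set $C$ of signatures such
that the vectors with support exactly $C$ have positive measure. This gives constants
$\beta,\gamma>0$ and a set $W$ of at least $\gamma n$ regular agents such that
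\[
 m_i(c)\ge\beta n\quad(c\in C),\qquad m_i(c)=o(n)\quad(c\notin C)
 \qquad\text{for all } i\in W.
\]
A part of $i\in W$ is \emph{exceptional} if it is not light or its signature is not
in $C$. She has $o(n)$ exceptional parts. Let $e_i=o(n)$ be the sum of their
signatures, and let $u=(n,|J_1|,\dots,|J_s|)$. Then
\begin{equation}\label{eq:total}
 u=e_i+\sum_{c\in C}m_i(c)\,c\qquad\text{for all } i\in W.
\end{equation}
Let $\Lambda$ be the lattice generated by $C$. Expressing a basis of $\Lambda$ in
terms of $C$ shows that every $v\in\Lambda$ is an integer combination of $C$ with
coefficients $O(\|v\|)$. Fix an agent $i_0\in W$.

\begin{lemma}\label{lem:vector}
There is a vector $y=o(n)$ with $u-y\in\Lambda$ and $p:=y_0\to\infty$ such that every
$i\in W$ has $p$ parts whose signatures sum to $y$.
\end{lemma}
\begin{proof}
By~\eqref{eq:total}, $e_{i_0}-e_i\in\Lambda$ for all $i\in W$, and these vectors have
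norm $o(n)$. Choose an integer $q=o(n)$, with $q\ge\sqrt n$, such that each of them
is an integer combination of $C$ with coefficients in $[-q,q]$. Let
$y=e_{i_0}+q\sum_{c\in C}c$. Then $u-y\in\Lambda$, and $y-e_i$ is an integer
combination of $C$ with coefficients in $[0,2q]$. Since $2q\le\beta n$, agent $i$ can
realize this combination with non-exceptional parts. She adds all her exceptional
parts to them.
\end{proof}

Let $k^*=r_s+o(n)$ be the largest $k_i$ of a regular agent, and let
$T=\{k^*+D,\,k^*+2D,\dots\}\cap[m]$. The \emph{core} $R$ consists of the first $y_j$
goods of each segment $J_j$, together with all tail goods outside $T$.

\begin{lemma}\label{lem:core}
Any $p$ agents of $W$ can be given disjoint accepted bundles from $R$.
\end{lemma}
\begin{proof}
Take the $p$ parts of an agent $i\in W$ given by Lemma~\ref{lem:vector}. They contain
$y_j$ goods of $J_j$. Replace these, in order, by the first $y_j$ goods of $J_j$. No
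part loses value. The goods in $(r_s,k^*]$ belong to $R$ and stay where they are.

Each good after $k^*$ is worth less than $\eps$ to her. For every $t$, the core
contains at least $(1-\eps)t$ of the first $t$ such goods, so it retains a $1-\eps$
fraction of their total value. Lay the retained goods on a line, with lengths equal
to their values. Give each of the $p$ parts a disjoint interval of length $1-\eps$
times the value of its own goods after $k^*$. Replace those goods by the ones that
start in its interval. Each part loses at most $2\eps$.

Thus every agent of $W$ has a maximin share of at least $1-2\eps$ in $R$ with $p$
bundles. As $p\to\infty$, Theorem~\ref{thm:box} gives each of the $p$ agents at least
$(1-\eps)(1-2\eps)\ge1-3\eps$.
\end{proof}

Fix a constant $\Delta>0$ with $s\Delta<\beta$, $sD\Delta\le\eps$, and
$\Delta<x_j-x_{j-1}$ for all $j$. Let $t_j=r_{j-1}+\lceil\Delta n\rceil$. For $c\in C$,
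the \emph{standard request} $U_c$ consists of $c_j$ copies of $t_j$ for each
$j\in[s]$. Its signature is $c$.

\begin{lemma}\label{lem:standard}
Every agent of $W$ accepts every standard request. Every regular agent accepts at
least one standard request.
\end{lemma}
\begin{proof}
Call a part \emph{late} if it avoids all the intervals $(r_{j-1},t_j)$. At most
$s\Delta n$ parts of an agent are not late. Every agent values $U_c$ at least as much
as the head goods of a late part with signature $c$. An agent of $W$ has at least
$\beta n>s\Delta n$ light parts of each signature in $C$, so one of them is late. This
proves the first claim.

The late, non-exceptional parts of $i_0$ cover all but $sD\Delta n+o(n)$ head goods.
Any regular agent values the covered goods at least $(1-\eps-o(1))n$. There are at
most $n$ such parts, so she values the head goods of one of them at least $1-2\eps$.
She accepts the corresponding standard request.
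\end{proof}

\subsection{Constructing Exactly $n$ Bundles}

The following rounding lemma makes the counts at the ends of the segments exact. Its
proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:lattice}
Let $a$ be a fixed vector in the real span of $\Lambda$. For each $n$, consider a
multiset of $a_0n+o(n)$ signatures whose sum is coordinatewise at most $an+o(n)$.
Along a subsequence, there are vectors $h\in\Lambda$ with $h=an+o(n)$ such that some
$h_0$ of the signatures have a sum that is coordinatewise at most $h$.
\end{lemma}

Let $\theta$ be given by Lemma~\ref{lem:flat} for our $\Delta$, and set
\[
 \delta=\eps/4,\qquad
 \lambda=\min\{\delta\gamma/2,\ \delta\theta/4,\ \delta\theta^2/(8D)\}.
\]

\begin{lemma}\label{lem:family}
There are a set $W_0\subseteq W$ of $\lfloor\lambda n\rfloor$ agents and a family of
exactly $n$ disjoint bundles, of the following three kinds:
\begin{enumerate}
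\item[(i)] one accepted bundle for each of all but $o(n)$ agents outside $W_0$;
\item[(ii)] one accepted bundle for each of $p$ agents of $W_0$;
\item[(iii)] for each $c\in C$, at least $\lambda\beta n/2$ \emph{standard bundles}
that fulfil $U_c$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bundles in (ii) come from the core, by Lemma~\ref{lem:core}. We obtain the others
as requests, which we then fulfil outside the core.

\medskip\noindent\emph{Step 1: a small sample.}
Put each agent into a set $Q$ independently with probability $\delta$. By Hoeffding's
inequality and a union bound, we can fix an outcome with these properties:
\begin{itemize}
\item $|Q|=\delta n+O(n^{2/3})$ and $|Q\cap W|\ge\delta\gamma n/2$;
\item the bundles $A_i$ of Lemma~\ref{lem:almost} with $i\notin Q$ contain at most
$(1-\delta)|I|+n^{2/3}$ goods of each interval $I$ of the head;
\item for each rank $r$ with $t_j\le r<r_j$, at least $\delta\theta n/2$ regular
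agents of $Q$ have no boundary in $(r-\theta n,r]$.
\end{itemize}
Choose any $W_0\subseteq Q\cap W$ of size $\lfloor\lambda n\rfloor$.

\medskip\noindent\emph{Step 2: personal requests.}
An agent outside $Q$ requests $A_i$ if she has such a bundle. Let $f=r_s+n$. Each
regular or residual agent of $Q\setminus W_0$ independently draws a uniformly random
part.
\begin{itemize}
\item If a regular agent draws a light part, she requests its head goods after
\emph{delaying} them. A good $g\in J_j$ is delayed to the smaller of $r_j$ and her
first boundary that is at least $g$. This costs her less than $\eps^2$ for each of at
most $D$ goods, so she accepts the request.
\item If a residual agent draws a part with at most $n^{1/8}$ goods in $[f]$, she
requests its compression at $f$.
\end{itemize}
No other personal requests are made. With probability $1-o(1)$, all but $o(n)$ agents
outside $W_0$ make one.

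Let $r\in J_j$. Delays move entries later within their segment. Hence each agent of
$Q\setminus W_0$ contributes at most $(r-r_{j-1})/n$ entries to $(r_{j-1},r]$ in
expectation. If $t_j\le r<r_j$, then at least $\delta\theta n/4$ of these agents delay
all goods of $(r-\theta n,r]$ beyond $r$. For each of them the bound drops by
$\theta$.

Write $E(I)$ for the number of entries of personal requests in $I$. With probability
$1-o(1)$, for all $j$ and $r$,
\begin{align}
 E((r_{j-1},r])&\le(1-\lambda)(r-r_{j-1})+O(n^{2/3})
   &&\text{if } r\in J_j,\label{eq:near}\\
 E((r_{j-1},r])&\le r-r_{j-1}-\delta\theta^2n/4+O(n^{2/3})
   &&\text{if } t_j\le r<r_j,\label{eq:mid}\\
 E((r_s,r])&\le2\delta(r-r_s)+O(n^{2/3})
   &&\text{if } r_s<r\le f.\label{eq:tail}
\end{align}
The last bound includes the at most $|Q|$ extra entries at $f$. The fractions
$\varphi_i$ of the compressed requests have total expectation at most $|Q|/n$. By
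Markov's inequality, with probability at least $1/2$ their sum is at most
$4\delta=\eps$, and then
\begin{equation}\label{eq:far}
 E((f,f+t])\le\eps t\qquad\text{for all } t.
\end{equation}
Fix an outcome for which all of these statements hold.

\medskip\noindent\emph{Step 3: exact counts.}
Choose an integer $z=o(n)$ with $n^{2/3}+\|y\|+(k^*-r_s)=o(z)$. Withdraw every request
that has an entry among the first $z$ ranks of a segment or of the tail.
By~\eqref{eq:near} and~\eqref{eq:tail}, only $o(n)$ requests are withdrawn.

The vector $a=(1-\lambda)\lim u/n$ lies in the real span of $\Lambda$,
by~\eqref{eq:total}. By~\eqref{eq:near}, the remaining requests satisfy the
hypothesis of Lemma~\ref{lem:lattice}. We keep $h_0$ of them, whose signatures sum to
at most $h\in\Lambda$, where $h=(1-\lambda)u+o(n)$.

The vector $u-y-h$ belongs to $\Lambda$ and equals $\lambda u+o(n)$.
By~\eqref{eq:total}, it differs from $\sum_{c\in C}\lfloor\lambda m_{i_0}(c)\rfloor c$
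by a lattice vector of norm $o(n)$. Therefore
\begin{equation}\label{eq:exact}
 u-y-h=\sum_{c\in C}n_c\,c\quad\text{with integers}\quad
 n_c=\lambda m_{i_0}(c)+o(n)\ge\lambda\beta n/2.
\end{equation}
Add $n_c$ copies of $U_c$ for each $c\in C$. Coordinate $0$ of~\eqref{eq:exact} says
that $p+h_0+\sum_c n_c=n$, as required. In particular,
$\sum_c n_c=\lambda n+o(n)$.

\medskip\noindent\emph{Step 4: fulfilling the requests.}
We apply Lemma~\ref{lem:greedy} to the entries in $J_j$ with $H=J_j\setminus R$. We
must check that $(r_{j-1},r]$ contains at most $\max\{0,r-r_{j-1}-y_j\}$ entries for
every $r\in J_j$.
\begin{itemize}
\item For $r\le r_{j-1}+z$, there are no entries.
\item For $r_{j-1}+z<r<t_j$, only personal requests contribute. The bound follows
from~\eqref{eq:near} and the choice of $z$.
\item For $t_j\le r<r_j$, the standard requests add at most
$D\lambda n+o(n)\le\delta\theta^2n/8+o(n)$ entries. The bound follows
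from~\eqref{eq:mid}.
\item For $r=r_j$, there are at most $h_j+\sum_c n_c c_j=|J_j|-y_j$ entries,
by~\eqref{eq:exact}.
\end{itemize}
For the entries in the tail, take $H=T$. There are no entries in $(r_s,r_s+z]$. For
larger $r$, we have $|T\cap[r]|\ge\eps(r-k^*)-1$. Since $2\delta=\eps/2$, the
bounds~\eqref{eq:tail} and~\eqref{eq:far} and the choice of $z$ show that this is at
least $E((r_s,r])$. Thus all requests can be fulfilled by disjoint bundles outside
the core.
\end{proof}

\subsection{Completing the Proof}

Let $S$ be the critical set of the family in Lemma~\ref{lem:family}.
By~\eqref{eq:star}, it contains a regular agent. In particular $|S|>|N(S)|$. The
bundles of kinds (i) and (ii) have distinct \emph{owners}, who accept them.

Suppose first that $S$ meets $W$. By Lemma~\ref{lem:standard}, all standard bundles
belong to $N(S)$. Every bundle outside $N(S)$ therefore has an owner, and this owner
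is outside $S$. The family has exactly $n$ bundles, so $n-|N(S)|\le n-|S|$. This
contradicts $|S|>|N(S)|$.

Suppose instead that $S$ avoids $W$. Then all but $o(n)$ agents of $S$ own a bundle
of kind (i), and these bundles belong to $N(S)$. By Lemma~\ref{lem:standard}, the
regular agent in $S$ also accepts at least $\lambda\beta n/2$ standard bundles. Hence
\[
 |N(S)|\ \ge\ |S|-o(n)+\lambda\beta n/2\ >\ |S|,
\]
again a contradiction. So there is no sequence of unsolvable instances with
$n\to\infty$, and Theorem~\ref{thm:main} follows.\qed

\section{Discussion}

We have shown that, for many agents, exact EEFX is compatible with maximin guarantees
that are asymptotically optimal in both the multiplicative and the ordinal sense.
This answers the existence part of the question in~\cite{CGRSV} in the limit.

The computational part remains open. Is there a polynomial-time algorithm for EEFX
and $(1-\eps)$-MMS when $\eps$ is fixed and $n$ is large? An explicit rate of
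convergence would also be valuable, as would the best factor compatible with EEFX for
each fixed $n$. Finally, EEFX can be combined with EF1~\cite{AFMMR}, and it is natural
to ask for EF1 together with the targets of Theorem~\ref{thm:main}. Our proof does not
give this, because the reduction to ordered instances preserves an agent's own value
but not her comparisons with individual bundles.

\appendix
\section{Proof of Lemma~\ref{lem:lattice}}\label{app}

Let $V$ be the real span of $\Lambda$. Pass to a subsequence along which the
multiplicity of each signature $c$, divided by $n$, converges to some $\pi(c)$. By
Fatou's lemma, $\sum_c\pi(c)\,c\le a$ coordinatewise. Equality holds in coordinate
$0$, because only $O(n/K)$ of the signatures have norm greater than $K$.

To account for unused goods, also give the $j$th unit vector, for $j\in[s]$, the
weight $a_j-\sum_c\pi(c)c_j\ge0$. These vectors are not signatures, since their
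coordinate $0$ vanishes. We now have nonnegative weights $\pi$ on a countable set of
nonnegative integer vectors, with $\sum_c\pi(c)\,c=a\in V$.

Fix $\eta\in(0,1)$. Choose a finite subset $C_0$ of the support of $\pi$ whose image
in $\mathbb R^{s+1}/V$ spans the image of the whole support. Let $C_1\supseteq C_0$ be
a large finite subset of the support, and give each $c\in C_1$ the weight
$(1-\eta)\pi(c)$. As $C_1$ grows, the weighted sum tends to $(1-\eta)a\in V$. So, for
large $C_1$, an arbitrarily small change of the weights on $C_0$ moves the sum into
$V$. The condition that the sum lies in $V$ is a rational linear system, so a further
small change makes the weights rational. We obtain rational weights $\pi'$ on $C_1$
with
\[
 0<\pi'(c)<\pi(c),\qquad
 a':=\sum_{c\in C_1}\pi'(c)\,c\in V,\qquad \|a'-a\|=O(\eta).
\]

Choose a positive integer $M$ such that all $M\pi'(c)$ are integers and
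$Ma'\in\Lambda$. For large $n$, the multiset contains at least
$\lfloor n/M\rfloor M\pi'(c)$ copies of each signature $c\in C_1$. Keep exactly that
many, and let $h=\lfloor n/M\rfloor Ma'\in\Lambda$. We have kept $h_0$ signatures.
Their sum is at most $h$, since the difference is a nonnegative combination of the
unit vectors. Finally, $\|h-an\|=O(\eta n)$ for large $n$. Letting $\eta\to0$ slowly
proves the lemma.\qed

\end{document}
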